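\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{Parameterized TSP Below Average: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Given integer weights on the edges of $K_n$ and an integer $k$, we wish to find a Hamilton cycle whose weight is at least $k$ below the average weight of a Hamilton cycle, or to report that there is none. Gutin and Patel showed that this problem is fixed-parameter tractable, by an algorithm with running time $O(k^3)!+O(k^3n)+O(n^7)$. We give a short proof of their theorem, with the better bound $O(k)!+O(n^3)$. Their long structural analysis of $4$-cycles is replaced by one averaging argument, applied to the reduced costs of the assignment problem. With small changes the proof also works for complete digraphs, which answers a question of Gutin and Patel.
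\end{abstract}

\section{Introduction}

The Travelling Salesman Problem (TSP) asks for a lightest Hamilton cycle in an edge-weighted complete graph. For arbitrary weights, the optimum is NP-hard even to approximate. The average weight of a Hamilton cycle, on the other hand, is easy to compute, and this paper concerns the cost of improving on it by a prescribed amount.

Let $n\ge 3$ and $w:E(K_n)\to\mathbb{Z}$. For a subgraph or edge set $G$, let $w(G)$ be the total weight of its edges. Every edge lies in a proportion $2/(n-1)$ of the Hamilton cycles, so their average weight is
\[
h(w):=\frac{2w(K_n)}{n-1}.
\]
Equivalently, $h(w)=dn$, where $d$ is the average weight of an edge.

Vizing \cite{Viz} showed that a Hamilton cycle of weight at most $h(w)$ can be found in polynomial time, and Rublineckii \cite{Rub} obtained the same guarantee for further heuristics; see \cite{GYZ} for a survey. Gutin and Patel \cite{GP} proved that reaching $h(w)-k$ is fixed-parameter tractable with parameter $k$. Their algorithm runs in time $O(k^3)!+O(k^3n)+O(n^7)$. We give a much shorter proof of this theorem, which also lowers the running time.

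\begin{theorem}\label{th:main}
Given $w:E(K_n)\to\mathbb{Z}$ and an integer $k\ge0$, in time $O(k)!+O(n^3)$ we can either find a Hamilton cycle $H^*$ of $K_n$ with
\[
w(H^*)\le h(w)-k
\]
or determine that no such cycle exists.
\end{theorem}

Here $O(k)!$ means $(O(k))!$. As in \cite{GP}, the algorithm is deterministic and an arithmetic operation counts as one step.

Most of \cite{GP} is spent on a structural theorem: unless the average can be beaten by $k$, the weighting is equivalent to one whose absolute values sum to at most $4000kn$. We prove the following version, in which the new weights are also non-negative.

\begin{theorem}\label{th:structure}
Given $w:E(K_n)\to\mathbb{Z}$ with $n\ge30$ and an integer $k\ge0$, in time $O(n^3)$ we can find one of the following:
\begin{itemize}
\item[{\rm (a)}] a Hamilton cycle $H^*$ with $w(H^*)<h(w)-k$;
\item[{\rm (b)}] a weighting $c:E(K_n)\to\mathbb{Z}_{\ge0}$ with $c(K_n)\le 6kn$, and an integer $\alpha$ such that $c(H)=2w(H)-2\alpha$ for every Hamilton cycle $H$.
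\end{itemize}
\end{theorem}

The only result we quote is the Hungarian method for bipartite matching. The proof needs no analysis of $4$-cycles and no derandomisation. Since $c\ge0$, the separate treatment of negative edges in \cite{GP} also disappears.

\medskip
\noindent
{\bf Related work}
Parameterisation above or below a guaranteed value was studied systematically by Mahajan, Raman and Sikdar \cite{MRS}. Well-known tractable cases include Max-$r$-SAT above the average \cite{AGKSY} and Max-Cut above the Edwards--Erd\H{o}s bound \cite{CJM}. Gutin and Mnich \cite{GM} survey the results for graph problems. They list the directed version of Theorem~\ref{th:main}, first asked for in \cite{GP}, as their Open Problem~8; the question is also recalled in \cite{KS}. We settle it in Theorem~\ref{th:directed}.

Several of our ingredients are borrowed. From \cite{GP} we keep the division into a structural and an algorithmic result, and the plan of the latter: isolate $O(k)$ exceptional vertices, cover them optimally using lists of cheap neighbours, and finish with edges of weight zero. Lemma~\ref{le:forest} simplifies their covering lemma, which needs a list for every pair of exceptional vertices. Patching an optimal assignment into a tour is a classical method, analysed for example by Karp \cite{Karp}. K\"uhn, Osthus and Patel \cite[Section~3]{KOP} extend a lightest perfect matching to a tour that is no heavier than its average extension. Lemma~\ref{le:join} is a variant of their result, proved by the usual averaging argument for vertex insertion (see \cite{Rub,GYZ}). The exchange in Lemma~\ref{le:complete} is familiar from proofs of the theorems of Dirac and Ore \cite{Ore}. What we add is the observation that patching bounds the \emph{sum of all the reduced costs}, and so yields the structural theorem.

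\medskip
\noindent
{\bf Organisation}
Section~\ref{se:notation} fixes notation and states the result we quote, and Section~\ref{se:overview} outlines the argument. Section~\ref{se:join} contains the averaging lemma. Theorem~\ref{th:structure} is proved in Section~\ref{se:structure} and Theorem~\ref{th:main} in Section~\ref{se:algorithms}. Section~\ref{se:remarks}, on which these proofs do not depend, treats digraphs.

\section{Notation and Terminology}\label{se:notation}

We write $V$ for the vertex set of $K_n$, and we often identify a subgraph with its edge set. An edge is \emph{positive} if its weight is positive. Once a Hamilton cycle has been given a direction, $v^+$ and $v^-$ denote the successor and the predecessor of the vertex $v$.

The Hungarian method \cite{Kuhn,EK} (see also \cite[Chapter~17]{Sch}) computes a minimum weight perfect matching of a bipartite graph together with an optimal dual solution, which is integral if the weights are. For $K_{n,n}$ minus a perfect matching, this reads as follows.

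\begin{theorem}[Hungarian method]\label{th:hungarian}
Suppose an integer $w(u,v)$ is given for every ordered pair of distinct elements of $V$. In time $O(n^3)$ we can find a permutation $\sigma$ of $V$ without fixed points, and integers $a_v,b_v$ for $v\in V$, such that the \emph{reduced costs}
\[
r(u,v):=w(u,v)-a_u-b_v \qquad (u\ne v)
\]
are non-negative and $r(v,\sigma(v))=0$ for all $v\in V$.
\end{theorem}

\section{Overview}\label{se:overview}

{\bf Structural result}
Passing to reduced costs gives an equivalent weighting $c\ge0$ that vanishes on the cycles of $\sigma$. We cut these cycles into at least $n/3$ paths and join the paths into a tour. This costs at most about $\frac32c(K_n)/n$, whereas the average tour costs about $2c(K_n)/n$. So either we beat the average by $k$, or $c(K_n)=O(kn)$.

\medskip
\noindent
{\bf Algorithmic result}
In the second case, all but $O(k)$ vertices lie on few positive edges. We find the cheapest way to pass through the exceptional vertices by a bounded search, and complete it to a tour at no cost. As $c\ge0$, this tour is optimal.

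\section{Joining paths}\label{se:join}

\begin{lemma}\label{le:join}
Let $c$ be a non-negative weighting of $K_n$. Suppose we are given vertex-disjoint paths $P_1,\dots,P_m$ covering $V$, where $m\ge2$ and each path has weight zero and at least two vertices. Then in time $O(n^2)$ we can find a Hamilton cycle $H$ with
\[
c(H)\le \frac{c(K_n)}{2(m-1)}.
\]
\end{lemma}

\begin{proof}
We insert the paths one at a time. At stage $j$ we have a cycle made up of $P_1,\dots,P_j$ and $j$ further edges, called \emph{links}, which pair up the $2j$ ends of these paths. Let $\ell_j$ be the total weight of the links. At stage $1$ the only link joins the ends of $P_1$; it may be a second copy of the edge $P_1$.

Let $x,y$ be the ends of $P_{j+1}$, and let $s_j$ be the total weight of the edges from $\{x,y\}$ to the $2j$ earlier ends. Each earlier end $u$ lies on one link $uv$, and gives one way to insert $P_{j+1}$: replace $uv$ by the links $ux$ and $yv$. Over these $2j$ options, every old link is removed twice and every edge counted in $s_j$ is added once. We take the cheapest option, which takes time $O(n)$ and ensures that
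\[
2j\,\ell_{j+1}\le 2(j-1)\,\ell_j+s_j .
\]
Summing over $j=1,\dots,m-1$ gives $2(m-1)\ell_m\le s_1+\dots+s_{m-1}$. This is at most $c(K_n)$, since no edge is counted twice. The cycle at stage $m$ is a Hamilton cycle of weight $\ell_m$.
\end{proof}

\section{The structural result}\label{se:structure}

\begin{proof}[Proof of Theorem~\ref{th:structure}]
Apply Theorem~\ref{th:hungarian} with $w(u,v):=w(uv)$. Put $p_v:=a_v+b_v$ and $\alpha:=\sum_v p_v$, and define
\[
c(uv):=r(u,v)+r(v,u)=2w(uv)-p_u-p_v .
\]
These weights are non-negative integers. Every Hamilton cycle $H$ satisfies $c(H)=2w(H)-2\alpha$, and hence $h(c)=2h(w)-2\alpha$. Since $w(v\sigma(v))=a_v+b_{\sigma(v)}$, we also have
\[
\sum_{v\in V}c(v\sigma(v))=2\sum_{v\in V}w(v\sigma(v))-2\alpha=0,
\]
so $c(v\sigma(v))=0$ for every $v$.

Each cycle of $\sigma$ has at least two vertices, so it can be cut into paths with two or three vertices each. This covers $V$ by $m\ge n/3$ disjoint paths of $c$-weight zero, and $2(m-1)\ge 3n/5$ because $n\ge30$. Write $C:=c(K_n)$. Lemma~\ref{le:join} gives a Hamilton cycle $H^*$ with $c(H^*)\le 5C/(3n)$. Therefore
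\[
2\bigl(h(w)-w(H^*)\bigr)=h(c)-c(H^*)\ge\frac{2C}{n}-\frac{5C}{3n}=\frac{C}{3n}.
\]
If $C>6kn$, then $H^*$ satisfies (a). Otherwise $c$ and $\alpha$ satisfy (b).
\end{proof}

\section{Algorithms}\label{se:algorithms}

In the next two lemmas, $c$ is a non-negative weighting of $K_n$, and $V$ is partitioned into sets $X$ and $Y$, where $t:=|X|$ satisfies $n\ge 4t+6$. An \emph{$X$-forest} is a set $F$ of edges forming vertex-disjoint paths, such that every edge of $F$ meets $X$ and every vertex of $X$ lies on exactly two edges of $F$. (These are the $(X)$-partial Hamilton cycles of \cite{GP}.) Note that $|F|\le 2t$. Since $2t<n$, the edges of any Hamilton cycle that meet $X$ form an $X$-forest.

\begin{lemma}\label{le:forest}
We can find an $X$-forest of minimum weight in time $O(t)!+O(n^3)$.
\end{lemma}

\begin{proof}
For $x\in X$, let $L_x$ consist of $2t$ vertices $y\in Y$ with the smallest values of $c(xy)$. Suppose an $X$-forest $F$ contains an edge $xy$ with $x\in X$ and $y\in Y\setminus L_x$. The forest touches at most $2t$ vertices of $Y$, one of which is $y$, so it misses some $z\in L_x$. Replacing $xy$ by $xz$ gives an $X$-forest that is no heavier and has fewer edges of this kind.

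Hence some lightest $X$-forest joins each $x\in X$ only to vertices of $X\cup L_x$. We compute the lists by sorting, try the at most $(3t)^{2t}$ ways of choosing two such neighbours for every $x$, and keep the lightest choice that is an $X$-forest.
\end{proof}

\begin{lemma}\label{le:complete}
Suppose every vertex of $Y$ lies on fewer than $n/4$ positive edges. Given an $X$-forest $F$, in time $O(n^2)$ we can find a Hamilton cycle $H$ with $c(H)=c(F)$.
\end{lemma}

\begin{proof}
Extend $F$ arbitrarily to a Hamilton cycle $H$, and give $H$ a direction. The vertices of $X$ already have degree two in $F$, so all edges of $H\setminus F$ lie inside $Y$. Suppose one of them, $uu^+$, is positive. Choose a vertex $v$ with
\[
v\notin\{u^-,u,u^+\},\qquad vv^+\notin F,\qquad c(uv)=c(u^+v^+)=0 .
\]
This is possible because the three conditions exclude fewer than $3+2t+n/2\le n$ vertices. Replacing $uu^+$ and $vv^+$ by $uv$ and $u^+v^+$ gives a Hamilton cycle that contains $F$ and has fewer positive edges outside $F$. After at most $n$ such exchanges, each taking time $O(n)$, no positive edge remains outside $F$.
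\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
If $n<200(k+1)$, we examine all Hamilton cycles in time $O(k)!$. Otherwise we proceed as follows.
\begin{itemize}
\item[1.] Apply Theorem~\ref{th:structure}. In case (a), output the cycle and stop. In case (b), continue with the weighting $c$. (time $O(n^3)$)
\item[2.] Let $X$ be the set of vertices lying on at least $n/4$ positive edges. As $c$ is non-negative and integral, there are at most $6kn$ positive edges. So $t=|X|\le48k$, and $n\ge4t+6$. (time $O(n^2)$)
\item[3.] Use Lemma~\ref{le:forest} to find a lightest $X$-forest $F$, and Lemma~\ref{le:complete} to find a Hamilton cycle $H^*$ with $c(H^*)=c(F)$. (time $O(k)!+O(n^3)$)
\item[4.] Output $H^*$ if $w(H^*)\le h(w)-k$. Otherwise report that no suitable cycle exists.
\end{itemize}
Every Hamilton cycle $H$ contains an $X$-forest and $c\ge0$, so $c(H)\ge c(F)=c(H^*)$. Thus the cycle of Step~3 is a lightest Hamilton cycle for $c$, and therefore for $w$. Hence Step~4 is correct.
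\end{proof}

\section{Concluding Remarks}\label{se:remarks}

The factor $2$ in Theorem~\ref{th:structure}(b) can be removed, which recovers the structural theorem of \cite{GP} with the constant $9$ in place of $4000$. Split $V$ according to the parity of $p_v$, and let $S$ be the smaller class. The odd values of $c$ occur exactly on the edges leaving $S$, so $|S|n/2\le 6kn$. Then $w^*(uv):=(c(uv)+|\{u,v\}\cap S|)/2$ is a non-negative integer weighting with $w^*(K_n)\le9kn$, and $w^*(H)=w(H)-\alpha+|S|$ for every Hamilton cycle $H$.

Finally we turn to the complete digraph $D$ on $V$. Here the average weight of a directed Hamilton cycle is $w(D)/(n-1)$. Paths can no longer be reversed, so we must choose where to cut the cycles of $\sigma$, and we exchange three arcs at a time.

\begin{theorem}\label{th:directed}
Given integer weights $w$ on the arcs of $D$ and an integer $k\ge0$, in time $O(k)!+O(n^3)$ we can either find a directed Hamilton cycle of weight at most $w(D)/(n-1)-k$ or determine that none exists.
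\end{theorem}

\begin{proof}
We may assume that $n\ge400(k+1)$, as otherwise we use brute force. Apply Theorem~\ref{th:hungarian}. Passing from $w$ to $r$ shifts the weights of all directed Hamilton cycles equally, so we work with $r$. Put $R:=r(D)$ and $r(v,v):=0$.

\medskip
\noindent
{\bf The case $R>3kn$.}
For $A\subseteq V$, let $g(A):=\sum_{u,v\in A}r(u,\sigma(v))$. The terms with $u=v$ vanish, and $g(V)=R$. Choose $m:=\lfloor n/2\rfloor$ disjoint pairs of vertices so that every cycle of $\sigma$ contains one of the pairs. We build two sets $A,B$ as in the greedy algorithm for Max-Cut. Taking the pairs in turn, put one vertex in $A$ and the other in $B$, in whichever way increases $g(A)+g(B)$ less. The two possible increases add up to the sum of the terms $r(u,\sigma(v))$ with one of $u,v$ in the current pair and the other in an earlier pair. So in the end $g(A)+g(B)\le R/2$, and we may assume that $g(A)\le R/4$.

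Delete the arcs $(v,\sigma(v))$ with $v\in A$ from the cycles of $\sigma$. Since $A$ meets every cycle, this leaves $m$ directed paths of weight zero, some possibly single vertices. Their last vertices form $A$ and their first vertices form $\sigma(A)$. We join them as in Lemma~\ref{le:join}, with each link running from a last vertex to a first vertex (the initial link may be a loop). If $P_{j+1}$ runs from $x$ to $y$, there are $j$ options: replace a link $(u,v)$ by $(u,x)$ and $(y,v)$. The cheapest gives $j\ell_{j+1}\le(j-1)\ell_j+s_j$, where $s_j$ is the total weight of these $2j$ new arcs. All such arcs go from $A$ to $\sigma(A)$, and none is counted twice, so $(m-1)\ell_m\le g(A)$. In time $O(n^2)$ we have found a directed Hamilton cycle of weight
\[
\ell_m\le\frac{R}{4(m-1)}\le\frac{R}{2n-6}\le\frac{2R}{3n}<\frac{R}{n-1}-k .
\]

\medskip
\noindent
{\bf The case $R\le3kn$.}
Let $X$ be the set of vertices lying on at least $n/8$ positive arcs, so that $t:=|X|\le48k$, and let $Y:=V\setminus X$. Define $X$-forests as before, now with directed paths. Give each $x\in X$ two lists, namely its $2t$ cheapest out-neighbours in $Y$ and its $2t$ cheapest in-neighbours in $Y$. The proof of Lemma~\ref{le:forest}, with the appropriate list used for each arc, then finds a lightest $X$-forest $F$.

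Extend $F$ to a directed Hamilton cycle $H$. The arcs of $H\setminus F$ lie inside $Y$. Suppose one of them, $(u,u^+)$, is positive, and let $N$ be the number of the others. Then $N-1\ge n-2t-2\ge3n/4$. Take any two of the others, $(v,v^+)$ and $(z,z^+)$, occurring in this order after $(u,u^+)$. Replacing these three arcs by
\[
(u,v^+),\qquad (z,u^+),\qquad (v,z^+)
\]
gives a directed Hamilton cycle containing $F$. By the definition of $X$, each of the three new arcs is positive for fewer than $nN/8$ of the $\binom N2\ge 3nN/8$ choices. So in time $O(n^2)$ we find a choice for which all three have weight zero. After at most $n$ such exchanges we have $r(H)=r(F)$. Every directed Hamilton cycle contains an $X$-forest and $r\ge0$, so $H$ is optimal, and its weight decides the instance.
\end{proof}

\end{document}
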